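\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathrm X}
\newcommand{\BX}{\mathbf X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{AH}{Assumption $(H_{p,\gamma})$}
\newtheorem*{Af}{Assumption $(H_f)$}
\newtheorem*{AS}{Assumption $(H_{b,\sigma})$}
\newtheorem*{AL}{Assumption $(H_{L,\xi})$}
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness of rough reflected BSDEs]{A short proof of well-posedness for reflected BSDEs with rough drivers}
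\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Zhang and Zhang solve quadratic reflected backward stochastic differential equations driven by a geometric rough path by passing to the limit along smooth drivers. We give a short proof of their well-posedness theorem, with no additional hypothesis. Instead of removing the driver by the Doss-Sussmann transformation, we exchange it for one fixed smooth path nearby. The change of variables is then close to the identity on the whole time interval, and It\^o's formula shows directly that the approximate solutions form a Cauchy sequence. No partition of time is needed, and no comparison or stability theorem for quadratic equations.

One clause of the original statement has to be corrected. The reflection terms converge in $L^1$, uniformly in time, but an explicit example shows that they need not converge almost surely along the full sequence.
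\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\BX$ be a geometric rough path of finite $p$-variation, $p\ge2$. This paper concerns the reflected backward stochastic differential equation (RBSDE)
\begin{equation}\label{e:main}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^T f(s,S_s,Y_s,Z_s)\,ds+\int_t^T H(S_s,Y_s)\,d\BX_s-\int_t^T Z_s\,dW_s+K_T-K_t,\\
&Y_t\ge L_t,\quad t\in[0,T],\qquad \int_0^T(Y_s-L_s)\,dK_s=0.
\end{aligned}\right.
\end{equation}
The generator $f$ may grow quadratically in $z$, and
\[
dS_t=b(t,S_t)\,dt+\sigma(t,S_t)\,dW_t,\qquad S_0\in\R^d.
\]
To solve \eqref{e:main} means to show that the classical solutions $(Y^n,Z^n,K^n)$ for smooth drivers $\X^n$ converge whenever the lifts of $\X^n$ converge to $\BX$, and that the limit does not depend on the approximation.

\medskip
Without the rough term, nonlinear BSDEs go back to Pardoux-Peng \cite{PP} and their reflected version to El Karoui et al.\ \cite{EKPPQ}. Quadratic generators are treated by Kobylanski \cite{Ko} and, with reflection, by Kobylanski et al.\ \cite{KLQT} and Lionnet \cite{Li}. Diehl-Friz \cite{DF} introduce rough drivers, and Liang-Tang \cite{LT} study the multidimensional case. Recently, Friz et al.\ \cite{FSZZ} have given an intrinsic theory that needs less regularity of $H$. It deals with equations without reflection, with $2<p<3$, Lipschitz $f$ and $H=H(y)$. The well-posedness of \eqref{e:main} is due to Li-Zhang-Zhang \cite[Theorem~3.6]{LZZ}, who apply it to rough obstacle problems and optimal stopping.\footnote{All references to \cite{LZZ}, including the correction below, concern the arXiv text. We have not compared it with the journal version.} We know of no other proof of that theorem.

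\medskip
The argument of \cite{LZZ} follows \cite{DF} and removes the driver by the flow $\phi^n$ of $H\,d\X^n$. This destroys the condition
\begin{equation}\label{e:small}
\partial_y f\le C_\eps+\eps|z|^2\quad\text{with $\eps$ small},
\end{equation}
on which uniqueness for quadratic equations rests. The condition is recovered only on short intervals, where the flow is near the identity. One therefore partitions $[0,T]$, develops a local comparison theory, solves a limit equation on each piece, adapts the stability theorem of \cite{KLQT}, and joins the pieces by induction.

\medskip
Our starting point is that the driver need not be removed. A fixed smooth driver, however large its derivative, affects only the constant $C_\eps$ in \eqref{e:small}. So we fix one large index $k$ and use $\phi^k\circ(\phi^n)^{-1}$, which turns the driver $\X^n$ into $\X^k$. For all $n\ge k$ this map is close to the identity \emph{on the whole of $[0,T]$}. One It\^o computation then bounds $Y^n-Y^m$ in $L^\infty$, and the convergence of $Z^n$ and $K^n$ follows. Apart from basic stochastic calculus, the proof uses only the standard continuity theorem for deterministic rough flows.

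Several ingredients are borrowed. Transforming a rough BSDE by a flow is the method of \cite{DF,LZZ}, and working with the difference of two signals is familiar from Lions-Souganidis \cite{LS}. Our exponential weight and our use of high powers of the positive part are variants of devices of Barles-Murat \cite{BM} and Kobylanski \cite{Ko}. As in the comparison proofs of \cite{EKPPQ,Li}, the reflection is handled by noting that the larger of two solutions does not touch the obstacle.

\medskip
Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~3.6]{LZZ} except one, which is false. It is stated there that $K^n\to K$ uniformly on $[0,T]$, almost surely, for every approximating sequence. Proposition~\ref{prop:example} disproves this already for $f=0$ and $H=1$. We prove instead that $\E\sup_t|K^n_t-K_t|\to0$. This gives almost sure convergence along a subsequence, and along the full sequence if the drivers converge fast enough. For $Y^n$ we obtain more than is stated in \cite{LZZ}, namely convergence uniformly in $(t,\omega)$, and we do not need their condition (A4).

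\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and constructs the change of variables. Section~\ref{sec:wp} proves the theorem, and Section~\ref{sec:example} gives the counterexample. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and basic definitions}

We work on $[0,T]$ with a $d$-dimensional Brownian motion $W$ and its augmented filtration $(\mathcal F_t)$. Integrands of $dW$ and gradients in $x$ are row vectors.

\medskip
{\it Spaces of processes:} We write
\begin{itemize}
\item $\mathrm H^\infty$ for the continuous adapted $Y$ with $\|Y\|_\infty:=\esssup_\omega\sup_t|Y_t|<\infty$;
\item $\mathrm H^2$ for the progressively measurable $Z$ with $\|Z\|_{\mathrm H^2}^2:=\E\int_0^T|Z_t|^2dt<\infty$;
\item $\mathrm I^1$ for the continuous nondecreasing adapted $K$ with $K_0=0$ and $\E K_T<\infty$.
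\end{itemize}
For continuous semimartingales, ``$dP\ge dQ$ on $\Gamma$'' means that $\int_0^\cdot\mathbf 1_\Gamma\,d(P-Q)$ is nondecreasing.

\medskip
{\it Functions:} For real functions $u,v$ of $(t,x,y)\in[0,T]\times\R^d\times\R$, set
\[
|u|_j:=\max_{|\alpha|\le j}\,\sup_{t,x,y}|\partial^\alpha_{x,y}u|,\qquad (u\circ v)(t,x,y):=u(t,x,v(t,x,y)),\qquad \id(t,x,y):=y.
\]
For $j\in\mathbb N$ and $j<\lambda\le j+1$, the class $\mathrm{Lip}^\lambda$ consists of the functions whose derivatives of order $0,\dots,j$ are bounded, those of order $j$ being $(\lambda-j)$-H\"older continuous.

\medskip
{\it Rough paths:} The lift of a smooth path $\X:[0,T]\to\R^l$ is the path of its iterated integrals up to order $[p]$. Geometric $p$-rough paths are the limits of such lifts in the $p$-variation metric $d_{p\text{-var}}$; see \cite[Chapters~7--9]{FV}.

\subsection{Property of rough flows}

The following standard result is \cite[Proposition~11.11 and Theorem~11.12]{FV}, for three derivatives.

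\begin{proposition}\label{prop:FV}
Let $\gamma>p$, let $\mathcal V=(\mathcal V_1,\dots,\mathcal V_l)$ be $\mathrm{Lip}^{\gamma+2}$ vector fields on $\R^e$, and let $\Phi^{\BX}$ be the flow of $dv=\mathcal V(v)\,d\BX$ for a geometric $p$-rough path $\BX$. Each $\Phi^\BX_t$ is a $C^3$-diffeomorphism. The spatial derivatives of order $1,2,3$ of the flow and of its inverse are bounded on $[0,T]\times\R^e$, uniformly for $\BX$ in bounded sets. If $\BX^n\to\BX$ in $d_{p\text{-var}}$, then $\partial^\alpha(\Phi^{\BX^n}-\Phi^\BX)\to0$ uniformly on $[0,T]\times\R^e$ for $|\alpha|\le3$.
\end{proposition}

\begin{AH}
$H\in\mathrm{Lip}^{\gamma+2}(\R^{d+1},\R^l)$ for some $\gamma>p\ge2$.
\end{AH}

Fix smooth paths $\X^n$ whose lifts $\BX^n$ converge to $\BX$ in $d_{p\text{-var}}$. Let $\phi^n$ solve
\[
\phi^n(t,x,y)=y+\int_t^T H(x,\phi^n(s,x,y))\,\dot\X^n_s\,ds,
\]
let $\psi^n$ be its inverse in $y$, and define
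\[
\theta^{k,n}:=\phi^k\circ\psi^n,\qquad \eps_k:=\sup_{m,n\ge k}|\theta^{m,n}-\id|_3 .
\]

\begin{lemma}\label{lem:flow}
The function $\theta=\theta^{k,n}$ satisfies
\begin{equation}\label{e:transport}
\partial_t\theta=\partial_y\theta\,H(x,y)\dot\X^n_t-H(x,\theta)\dot\X^k_t,\qquad \theta(T,x,y)=y.
\end{equation}
Moreover, $\eps_k\to0$ as $k\to\infty$, and $|\theta^{k,n}-\theta^{k,m}|_2\to0$ as $m,n\to\infty$ for each $k$.
\end{lemma}

\begin{proof}
Differentiating $\psi^n\circ\phi^n=\id$ in $t$ gives $\partial_t\psi^n=\partial_y\psi^n\,H(x,y)\dot\X^n_t$, and \eqref{e:transport} follows by the chain rule.

Apply Proposition~\ref{prop:FV} to the vector fields $(0,-H_i)$ on $\R^{d+1}$ and the time-reversed drivers. It shows that $|\phi^m-\phi^n|_3\to0$, and that the spatial derivatives of order $1,2,3$ of $\phi^n$ and $\psi^n$, hence of $\theta^{k,n}$, are bounded uniformly in $k,n$. The first limit now follows from $\theta^{m,n}-\id=(\phi^m-\phi^n)\circ\psi^n$ and the chain rule. The second follows from the first, the identity $\theta^{k,n}=\theta^{k,m}\circ\theta^{m,n}$ and the mean value theorem.
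\end{proof}

After discarding finitely many $\X^n$, we assume that $\eps_k\le\frac12$ for all $k$.

\section{Rough reflected BSDEs}

The hypotheses are those of \cite{LZZ}, without their condition (A4) that $|\partial_yf|$ be locally bounded.

\begin{Af}
The function $f:\Omega\times[0,T]\times\R^d\times\R\times\R^d\to\R$ is measurable for the product of the predictable and Borel $\sigma$-algebras, and has partial derivatives in $y$ and $z$. Almost surely, for all $(t,x,y,z)$:
\begin{itemize}
\item[(A1)] $|f|\le c(|y|)+C_0|z|^2$, where $c$ is continuous, strictly positive and increasing, with $\int_0^\infty\frac{dy}{c(y)}=\infty$;
\item[(A2)] $|\partial_zf|\le C_M(1+|z|)$ if $|y|\le M$, for each $M>0$;
\item[(A3)] $\partial_yf\le C_{\eps,M}+\eps|z|^2$ if $|y|\le M$, for each $\eps,M>0$.
\end{itemize}
\end{Af}

\begin{AS}
The coefficients $b,\sigma$ are progressively measurable and bounded, with bounded derivatives in $x$.
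\end{AS}

\begin{AL}
$\xi\in L^\infty(\mathcal F_T)$, $L\in\mathrm H^\infty$ and $L_T\le\xi$.
\end{AL}

All four assumptions are in force below. Note that $f$ is continuous in $(y,z)$, by (A2) and its continuity in $y$.

\subsection{Well-posedness of rough RBSDEs}\label{sec:wp}

\begin{definition}
A solution with smooth driver $\X$ is a triplet in $\mathrm H^\infty\times\mathrm H^2\times\mathrm I^1$ that satisfies \eqref{e:main} with $\dot\X_s\,ds$ in place of $d\BX_s$.
\end{definition}

This is a classical RBSDE whose generator $f+H\dot\X$ satisfies (A1)--(A3), so it has a unique solution \cite{KLQT}. This fact serves only to define the solutions $(Y^n,Z^n,K^n)$ with drivers $\X^n$, whose convergence is to be proved.

For $n\ge k$, write $\theta^n_x,\theta^n_y,\theta^n_{xx},\theta^n_{xy},\theta^n_{yy}$ for the derivatives of $\theta^{k,n}$ evaluated at $(t,S_t,Y^n_t)$. Suppressing $k$ from the notation, and evaluating $b,\sigma$ at $(t,S_t)$, set
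\begin{gather*}
U^n:=\theta^{k,n}(t,S,Y^n),\qquad V^n:=\theta^n_x\sigma+\theta^n_yZ^n,\qquad A^n:=\int_0^\cdot\theta^n_y\,dK^n,\qquad R_n:=(1+|V^n|^2)^{1/2},\\
G^n:=H(S,U^n)\dot\X^k+\theta^n_yf(t,S,Y^n,Z^n)-\theta^n_xb-\tfrac12\Tr(\theta^n_{xx}\sigma\sigma^\top)-\theta^n_{xy}\sigma(Z^n)^\top-\tfrac12\theta^n_{yy}|Z^n|^2 .
\end{gather*}

We use two kinds of constants, both independent of the indices $m,n$ of the solutions. A constant $\Lambda$ may depend on $k$ and on the parameter $\eps$ introduced below. \emph{A constant $C$ depends on neither.}

\begin{lemma}[Change of driver]\label{lem:change}
For $n\ge k$ we have $(U^n,V^n,A^n)\in\mathrm H^\infty\times\mathrm H^2\times\mathrm I^1$ and
\begin{equation}\label{e:U}
dU^n=-G^n\,dt-dA^n+V^n\,dW,\qquad U^n_T=\xi,\qquad dA^n=0\ \text{ on }\{Y^n>L\}.
\end{equation}
Moreover,
\begin{equation}\label{e:bounds}
|U^n-Y^n|\le\tfrac12,\qquad \tfrac12\le\theta^n_y\le\tfrac32,\qquad |Z^n|\le CR_n,\qquad |G^n|\le\Lambda+2c(|Y^n|)+CR_n^2 .
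\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\theta^{k,n}(t,S_t,Y^n_t)$. By \eqref{e:transport}, the two terms containing $\dot\X^n$ cancel, which leaves \eqref{e:U}. The other claims follow from $|\theta^{k,n}-\id|_3\le\frac12$, (A1) and the boundedness of $H,b,\sigma$.
\end{proof}

\begin{lemma}[Uniform bound]\label{lem:bound}
The number $M:=1+\sup_n\|Y^n\|_\infty$ is finite.
\end{lemma}

\begin{proof}
Take $k=1$. Since $c\ge c(0)>0$, \eqref{e:bounds} gives $|G^n|\le C\big(c(|Y^n|)+|V^n|^2\big)$. With this $C$ and $a:=1+\|\xi\|_{L^\infty}+\|L\|_\infty$, put
\[
\mu(t):=\esssup_\omega\sup_{s\in[t,T]}|Y^n_s|,\qquad u(t):=a+C\int_t^Tc(\mu(s))\,ds,\qquad D:=U^n+\tfrac12-u .
\]
Then $D_T\le0$. On $\{D>0\}$ we have $Y^n>u-1\ge L$, so $dA^n=0$ and $dD\ge-C|V^n|^2dt+V^ndW$ there. Lemma~\ref{lem:max} gives $D\le0$, and hence $-u\le L\le Y^n\le u$. As $u$ is nonincreasing, $\mu\le u$. Thus $-\dot u\le Cc(u)$ a.e., and so $\int_a^{u(0)}dy/c(y)\le CT$. By (A1), this bounds $u(0)$ independently of $n$.
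\end{proof}

Thus $|Y^n|,|U^n|\le M$ for all $n\ge k$ and all $k$. From now on all constants may depend on $M$.

\begin{lemma}[Difference of two solutions]\label{lem:diff}
Let $0<\eps\le\frac12$ and $\eps_k\le\eps$. Let $m,n\ge k$ and $\delta>|\theta^{k,n}-\theta^{k,m}|_2$. Write $\Delta Y:=Y^n-Y^m$, and similarly for the other processes. With $R:=R_m$ and $r:=\eps|\Delta Y|+\delta$, we have
\begin{equation}\label{e:back}
|\Delta Y|\le2|\Delta U|+2\delta,\qquad |\Delta Z|\le2|\Delta V|+CrR .
\end{equation}
On the set $\Gamma:=\{\Delta U>\delta/\eps\}$ we have $dA^n=0$ and
\begin{equation}\label{e:dG}
\Delta G\le(\Lambda+C\eps R^2)\,\Delta U+C(R+|\Delta V|)|\Delta V| .
\end{equation}
\end{lemma}

\begin{proof}
The spatial derivatives of $\theta^{k,n}-\id$ of order $0,1,2$ are $\eps$-Lipschitz in $y$. Hence, entry by entry,
\begin{equation}\label{e:jets}
|\Delta U-\Delta Y|,\ |\Delta\theta_x|,\ |\Delta\theta_y|,\ |\Delta\theta_{xx}|,\ |\Delta\theta_{xy}|,\ |\Delta\theta_{yy}|\ \le\ r .
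\end{equation}
Together with $\theta^n_y\Delta Z=\Delta V-(\Delta\theta_x)\sigma-(\Delta\theta_y)Z^m$, this proves \eqref{e:back}.

On $\Gamma$, \eqref{e:jets} gives $|\Delta U-\Delta Y|\le\frac12(|\Delta Y|+\Delta U)$. This forces
\begin{equation}\label{e:order}
0<\Delta Y\le3\Delta U,\qquad\text{and so}\qquad r\le4\eps\Delta U\le4M .
\end{equation}
In particular $Y^n>Y^m\ge L$, so $dA^n=0$. Since $\Delta Y>0$, conditions (A2) and (A3) give
\[
f(t,S,Y^n,Z^n)-f(t,S,Y^m,Z^m)\le(C_{\eps,M}+\eps|Z^m|^2)\Delta Y+C(R+|\Delta Z|)|\Delta Z| .
\]
By \eqref{e:jets}, replacing the five coefficients $\theta^m_x,\dots,\theta^m_{yy}$ in $G^m$ by $\theta^n_x,\dots,\theta^n_{yy}$ changes $G^m$ by at most $CrR^2$. The terms containing $\dot\X^k$ differ by at most $\Lambda\Delta U$. Therefore
\[
\Delta G\le\Lambda\Delta U+CrR^2+(\Lambda+C\eps R^2)\Delta Y+C(R+|\Delta Z|)|\Delta Z| .
\]
By \eqref{e:back} and $r\le4M$, the last term is at most $C(R+|\Delta V|)|\Delta V|+CrR^2$. Now \eqref{e:order} yields \eqref{e:dG}.
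\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $(H_{p,\gamma})$, $(H_f)$, $(H_{b,\sigma})$ and $(H_{L,\xi})$ hold, and let $\BX$ be a geometric $p$-rough path. There is a unique triplet $(Y,Z,K)\in\mathrm H^\infty\times\mathrm H^2\times\mathrm I^1$ such that, for every sequence of smooth drivers $\X^n$ whose lifts converge to $\BX$ in $d_{p\text{-var}}$,
\[
\|Y^n-Y\|_\infty\to0,\qquad \|Z^n-Z\|_{\mathrm H^2}\to0,\qquad \E\sup_{t\in[0,T]}|K^n_t-K_t|\to0 .
\]
In particular, $Y^n\to Y$ uniformly on $[0,T]$ a.s., and $K^n\to K$ uniformly on $[0,T]$ a.s.\ along a subsequence. Moreover,
\[
Y\ge L\qquad\text{and}\qquad\int_0^T(Y_t-L_t)\,dK_t=0 .
\]
\end{theorem}

\begin{proof}
We keep the notation of Lemma~\ref{lem:diff}.

\medskip
\textbf{Step 1.} \emph{Convergence of $Y^n$.} On $\Gamma$ put $\nu:=\Delta V/\Delta U$. Dividing \eqref{e:dG} by $\Delta U\le2M$, and recalling \eqref{e:bounds}, we find constants $C\ge1$ and $\Lambda$ such that
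\begin{equation}\label{e:two}
\frac{\Delta G}{\Delta U}+\frac{|\nu|^2}2\le\Lambda+C\big(\eps R^2+R|\nu|+|\nu|^2\big)\ \text{ on }\Gamma,\qquad |G^m|\le\Lambda+CR^2\ \text{ everywhere}.
\end{equation}
Fix this $C$ for the rest of the step. Since it depends on neither $\eps$ nor $k$, we may now choose
\[
\beta:=12C,\qquad \eps:=e^{-2\beta M},\qquad\text{and $k$ such that }\eps_k\le\eps .
\]
These choices stay fixed until the end of the proof. They determine $\Lambda$ in \eqref{e:two}, and we put $\lambda:=2\Lambda+6C$.

The weight $h:=e^{-\beta(U^m+M)}$ takes values in $[\eps,1]$. By It\^o's formula and \eqref{e:two},
\begin{equation}\label{e:h}
\begin{aligned}
\beta^{-1}dh&=h\,(G^m+6C|V^m|^2)\,dt+h\,dA^m-hV^mdW\\
&\ge(5ChR^2-\Lambda-6C)\,dt+h\,dA^m-hV^mdW .
\end{aligned}
\end{equation}
Let $g\in C^2(\R)$ be increasing with $g=\log$ on $[1,\infty)$, and consider the bounded semimartingale
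\[
D_t:=g\Big(\frac{\eps\,\Delta U_t}{\delta}\Big)+\frac{h_t-1}{\beta}-\lambda(T-t).
\]
We have $D_T\le0$ because $\Delta U_T=0$. Also $\{D>0\}\subset\Gamma$, because the last two terms are nonpositive. On $\Gamma$ we have $dA^n=0$, so the first term has differential
\[
-\Big(\frac{\Delta G}{\Delta U}+\frac{|\nu|^2}2\Big)dt+\frac{dA^m}{\Delta U}+\nu\,dW .
\]
Hence, with $\zeta:=\nu-hV^m$, \eqref{e:two} and \eqref{e:h} give
\[
dD\ge C\big(5hR^2-\eps R^2-R|\nu|-|\nu|^2\big)\,dt+\zeta\,dW\quad\text{on }\Gamma.
\]
Since $|\nu|\le|\zeta|+hR$ and $\eps\le h\le1$,
\[
\eps R^2\le hR^2,\qquad R|\nu|\le2hR^2+\frac{|\zeta|^2}{\eps},\qquad |\nu|^2\le2hR^2+\frac{2|\zeta|^2}{\eps}.
\]
So $dD\ge-(3C/\eps)|\zeta|^2dt+\zeta\,dW$ on $\{D>0\}$, and Lemma~\ref{lem:max} gives $D\le0$. Consequently $\Delta U\le\eps^{-1}e^{1+\lambda T}\delta$. Exchanging $m$ and $n$ and using \eqref{e:back}, we obtain, with a new $\Lambda$,
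\begin{equation}\label{e:Cauchy}
\|\Delta U\|_\infty+\|\Delta Y\|_\infty+\|r\|_\infty\le\Lambda\delta .
\end{equation}
By Lemma~\ref{lem:flow}, we can let $\delta\to0$ as $m,n\to\infty$. Thus $U^n$ and $Y^n$ converge in $\mathrm H^\infty$, and by \eqref{e:jets} so do $\theta^n_x,\dots,\theta^n_{yy}$. The limit $Y$ of $Y^n$ satisfies $Y\ge L$.

\medskip
\textbf{Step 2.} \emph{Convergence of $Z^n$.} Integrating \eqref{e:h} and taking expectations gives
\[
\eps\,\E\Big[\int_0^TR_m^2\,dt+A^m_T\Big]\le1+\lambda T\qquad\text{for all }m\ge k.
\]
It\^o's formula for $|\Delta U|^2$, together with \eqref{e:two} and \eqref{e:Cauchy}, then yields
\[
\|\Delta V\|^2_{\mathrm H^2}\le2\|\Delta U\|_\infty\,\E\Big[\int_0^T(|G^n|+|G^m|)\,dt+A^n_T+A^m_T\Big]\le\Lambda\delta .
\]
By \eqref{e:back}, $\|\Delta Z\|_{\mathrm H^2}\le\Lambda(\sqrt\delta+\delta)$. So $V^n$ and $Z^n$ converge in $\mathrm H^2$. Let $Z$ be the limit of $Z^n$.

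\medskip
\textbf{Step 3.} \emph{Convergence of $K^n$, and uniqueness.} By Steps 1 and 2 and the continuity of $f$ in $(y,z)$, the sequence $G^n$ converges in measure on $[0,T]\times\Omega$. It is dominated by $\Lambda+CR_n^2$, which converges in $L^1(dt\otimes\PP)$. So $G^n$ converges in $L^1(dt\otimes\PP)$. By Doob's inequality,
\[
A^n_t=U^n_0-U^n_t-\int_0^tG^n\,ds+\int_0^tV^n\,dW
\]
therefore converges to some $A\in\mathrm I^1$ in the norm $\E\sup_t|\cdot|$.

Now $K^n=\int_0^\cdot\rho^n\,dA^n$, where $\rho^n:=1/\theta^n_y\in[\frac23,2]$ converges in $\mathrm H^\infty$ to some $\rho$. Set $K:=\int_0^\cdot\rho\,dA\in\mathrm I^1$. Every subsequence has a further subsequence along which $A^n\to A$ uniformly a.s. Along it, Lemma~\ref{lem:Stieltjes} shows first that $K^n\to K$ uniformly a.s., and then that
\[
\int_0^T(Y-L)\,dK=\lim_n\int_0^T(Y^n-L)\,dK^n=0 .
\]
Hence $\sup_t|K^n_t-K_t|\to0$ in probability along the full sequence. The convergence holds in $L^1$, since this supremum is bounded by the uniformly integrable variables $2(A^n_T+A_T)$.

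Finally, two approximating sequences can be interlaced into a third one, so they produce the same limit.
\end{proof}

\begin{remark}
Since the theorem holds for every approximating sequence, for each $n$ there is $\delta_n>0$ such that the reflection term $K'$ of any smooth driver whose lift lies within distance $\delta_n$ of $\BX$ satisfies $\E\sup_t|K'_t-K_t|\le2^{-n}$. If $d_{p\text{-var}}(\BX^n,\BX)\le\delta_n$, the errors are summable, and $K^n\to K$ uniformly a.s.\ along the full sequence.
\end{remark}

\subsection{Failure of almost sure convergence of the reflections}\label{sec:example}

Some restriction on the sequence, as in the last remark, is necessary. In the example below each driver guesses a string of coin tosses hidden in the obstacle. A correct guess is unlikely and produces a large reflection, and the sequence runs through all guesses.

\begin{proposition}\label{prop:example}
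Let $p\ge2$, $d=l=1$, $f=b=\sigma=0$, $H=1$ and $\xi=0$. There exist an obstacle $L$ satisfying $(H_{L,\xi})$ and smooth paths $\X^n$, with lifts converging to the constant rough path, such that $K=0$ but $\limsup_nK^n_T\ge\frac12$ a.s.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{The obstacle and the drivers.} For each $N\ge1$ we make the following construction in $O_N:=(\frac T{N+1},\frac TN)$, omitting $N$ from the notation. Choose disjoint compact intervals $J_1<I_1<\dots<J_N<I_N$ of positive length in $O_N$. Let $\eta_i$ be the sign of the increment of $W$ over $J_i$, and let $\eta=(\eta_1,\dots,\eta_N)$. Write $w|i$ for the first $i$ letters of a word $w$.

For $i\le N$ and $v\in\{\pm1\}^i$, choose a smooth bump $\chi_v$ supported in $I_i$ that increases from $0$ to $1$ and then decreases to $0$. Take the supports pairwise disjoint. Let $\varrho:O_N\to[0,1]$ be continuous, compactly supported and equal to $1$ on each $I_i$. Define
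\[
L:=\frac1N\Big(\sum_{i=1}^N\chi_{\eta|i}-\varrho\Big)\ \text{ on }O_N,\qquad \X^w:=\frac1N\sum_{i=1}^N\chi_{w|i}\ \text{ for }w\in\{\pm1\}^N,
\]
and $L:=0$ outside $\bigcup_NO_N$. Then $L$ is adapted and $-\frac1N\le L\le0$ on $O_N$. It is continuous on $[0,T]$, with $L_T=0$.

The path $\X^w$ has total variation $2$ and oscillation $1/N$, so $\|\X^w\|^p_{p\text{-var}}\le2N^{1-p}$. For a scalar path, $\|\cdot\|_{p\text{-var}}$ is also the distance from its lift to the constant rough path. Let $(\X^n)$ list all the $\X^w$ by increasing word length. Then the lifts converge to the constant rough path. For the zero driver the solution is $(0,0,0)$, because $L\le0$. So $K=0$ by Theorem~\ref{thm:main}.

\medskip
\textbf{Step 2.} \emph{The solution with driver $\X^w$.} Fix $w\in\{\pm1\}^N$ and let $E_i:=\{\eta|i=w|i\}$. The process $Q:=L+\X^w$ equals $(2\chi_{w|i}-1)/N$ on $I_i\times E_i$, and is nonpositive outside these $N$ sets. Put $a_i:=\frac1{2N}$ for $i<N$ and $a_N:=0$. Let $[s_i,t_i]\subset I_i$ be an interval on which $(2\chi_{w|i}-1)/N$ decreases from $\frac1N$ to $a_i$. Define
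\[
K^w_t:=-\sum_{i=1}^N\mathbf 1_{E_i}\int_{[0,t]\cap[s_i,t_i]}dQ,\qquad P_t:=\E[K^w_T-K^w_t\mid\mathcal F_t]\ge0 .
\]
Then $K^w\in\mathrm I^1$ is bounded, and on $E_i$ it grows by $\frac1N-a_i$ during $I_i$. For $t\in I_i$, on $E_i$, the conditional expectation of its growth after $I_i$ is
\[
\sum_{j=i+1}^N2^{i-j}\Big(\frac1N-a_j\Big)=a_i .
\]
So on $I_i\times E_i$ the process $P$ equals $\frac1N$ before $s_i$, equals $Q$ on $[s_i,t_i]$, and equals $a_i$ after $t_i$. It follows that $P\ge Q$ everywhere and $\int_0^T(P-Q)\,dK^w=0$.

Write $K^w_T=\E K^w_T+\int_0^TZ^w\,dW$. Since $\X^w_T=0$, the triplet $(P-\X^w,Z^w,K^w)$ is the solution with driver $\X^w$. On $\{\eta=w\}$ all the events $E_i$ occur, so $K^w_T=\frac{N+1}{2N}>\frac12$. Almost surely this happens for one word of each length $N$, which proves the claim.
\end{proof}

\begin{remark}
The phenomenon is not specific to rough drivers. The triplets $(P,Z^w,K^w)$ solve classical RBSDEs with zero generator, and their obstacles $L+\X^w$ converge to $L$ in $\mathrm H^\infty$. So almost sure convergence of the reflections also fails in the stability statement \cite[Lemma~A.6]{LZZ}, from which \cite[Theorem~3.6]{LZZ} inherits it.
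\end{remark}

\appendix
\section{Two elementary facts}\label{app}

\begin{lemma}\label{lem:max}
Let $D$ be a bounded continuous semimartingale with local martingale part $\int\zeta\,dW$, and let $\kappa\ge0$. If $D_T\le0$ and $dD\ge-\kappa|\zeta|^2dt+\zeta\,dW$ on $\{D>0\}$, then $D\le0$.
\end{lemma}

\begin{proof}
Let $F(v):=(v^+)^q$ with $q:=3+2\kappa\|D\|_\infty$. Then $F\in C^2$, $F'$ vanishes on $(-\infty,0]$, and $\frac12F''(D)\ge\kappa F'(D)\ge0$. By It\^o's formula, $F(D)$ is a local submartingale, and it is bounded. Hence $0\le\E F(D_t)\le\E F(D_T)=0$ for all $t$.
\end{proof}

The second fact is classical; a version of it plays the same role in \cite[Lemma~3.5]{LZZ}.

\begin{lemma}\label{lem:Stieltjes}
Let $\rho^n\to\rho$ and $A^n\to A$ in $C([0,T],\R)$, where each $A^n$ is nondecreasing and $A^n_0=0$. Then $\int_0^\cdot\rho^n\,dA^n\to\int_0^\cdot\rho\,dA$ uniformly.
\end{lemma}

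\begin{proof}
For $\tilde\rho\in C^1$, integration by parts shows that $\int_0^\cdot\tilde\rho\,d(A^n-A)\to0$ uniformly. Hence
\[
\limsup_n\sup_t\Big|\int_0^t\rho^n\,dA^n-\int_0^t\rho\,dA\Big|\le2A_T\sup_t|\rho_t-\tilde\rho_t|,
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G.~Barles and F.~Murat. Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions. \emph{Arch. Rational Mech. Anal.}, 133:77--101, 1995.

\bibitem{DF} J.~Diehl and P.~Friz. Backward stochastic differential equations with rough drivers. \emph{Ann. Probab.}, 40:1715--1758, 2012.

\bibitem{EKPPQ} N.~El Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng, and M.~C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.}, 25:702--737, 1997.

\bibitem{FSZZ} P.~K. Friz, J.~Song, H.~Zhang, and K.~Zhang. Rough backward stochastic differential equations. arXiv:2609.06606, 2026.

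\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths: Theory and Applications}. Cambridge University Press, 2010.

\bibitem{Ko} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.}, 28:558--602, 2000.

\bibitem{KLQT} M.~Kobylanski, J.-P. Lepeltier, M.~C. Quenez, and S.~Torres. Reflected BSDE with superlinear quadratic coefficient. \emph{Probab. Math. Statist.}, 22:51--83, 2002.

\bibitem{LZZ} H.~Li, H.~Zhang, and K.~Zhang. Reflected backward stochastic differential equations with rough drivers. arXiv:2407.17898, 2024. Journal version: \emph{Stochastic Process. Appl.}, 195, article 104874.

\bibitem{LT} J.~Liang and S.~Tang. Multidimensional backward stochastic differential equations with rough drifts. arXiv:2301.12434, 2023.

\bibitem{Li} A.~Lionnet. Some results on general quadratic reflected BSDEs driven by a continuous martingale. \emph{Stochastic Process. Appl.}, 124:1275--1302, 2014.

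\bibitem{LS} P.-L. Lions and P.~E. Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 326:1085--1092, 1998.

\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.}, 14:55--61, 1990.

\end{thebibliography}

\end{document}
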